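\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Conformal spectrum of the totally asymmetric simple\\ exclusion process with boundaries at high current}\\[4ex]
\begin{minipage}{12.5cm}
\begin{center}\textbf{Abstract}\end{center}
\vspace{-3mm}
\textit{We consider the totally asymmetric simple exclusion process between two reservoirs, conditioned to carry a current larger than $1/4$. For arbitrary boundary rates, we prove that the top of the spectrum of the generalized Markov matrix converges, with multiplicities, to the spectrum of a compactified free boson on a strip, whose velocity and weights we compute. We obtain the spectral gap, the correction with central charge $1$ to the rate function, and the partition function on an annulus. This proves, for the spectrum and the partition function of this model, the conformal invariance predicted by Karevski and Sch\"utz.}
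\end{minipage}
\end{center}
\vspace{3mm}
MSC numbers: 82B23 ; 82C22 ; 60F10

\section*{Introduction}

The totally asymmetric simple exclusion process (TASEP) with open boundaries is a basic model of transport between two reservoirs. Its stationary state was found in \cite{DEHP} and its relaxation rates were analysed by Bethe ansatz in \cite{dGE}. The fluctuations of the current are governed by a generalized Markov matrix depending on a fugacity, whose largest eigenvalue was expanded in \cite{LM}. Cramp\'e \cite{C} obtained Bethe equations for this matrix by the modified algebraic Bethe ansatz. A simpler form was proposed in \cite{CN} and used in \cite{GP,P} to study the Kardar--Parisi--Zhang (KPZ) regime. Recently, Liao, Yang and Zhang \cite{LYZ} proved its completeness at large fugacity and constructed the KPZ fixed point on an interval.

Much less is known when the process is forced to carry a current above $1/4$, the largest value allowed by hydrodynamics. At infinite current the model reduces to free fermions, with dynamical exponent $1$ \cite{Sp,PSS,Laz}. From this limit, Karevski and Sch\"utz \cite{KS} predicted that the whole high current regime, with periodic or open boundaries, is described by a conformal field theory of central charge $1$. On a ring, this agrees with the finite size computations of Noh and Kim for the five-vertex model \cite{NK} (see also \cite{TX}). For the open chain at finite current, we know of no proof, nor of a computation of the parameters of the field theory.

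In this paper we prove the prediction for the spectrum and the partition function of the open TASEP, for all boundary rates and all currents above $1/4$. We do not treat correlation functions or partially asymmetric jumps. The main difficulty is that the matrix is not normal: one must show, without a variational principle, that none of the other $2^L-O(1)$ solutions of the Bethe equations competes with the expected ones. This is done by the inequality \eqref{eq:main}, which holds for every solution.

Section \ref{sec:model} contains the model and the results. In section \ref{sec:bethe}, we introduce the transfer matrix and the Bethe roots, and we deduce the theorems from one proposition and two lemmas. These three technical statements are proven in section \ref{sec:proofs}.

\section{The TASEP at high current and its leading eigenvalues\label{sec:model}}

Each of the $L$ sites is empty (state $0$) or occupied (state $1$). Particles move one step to the right at rate $1$, enter at site $1$ at rate $\alpha>0$ and leave from site $L$ at rate $\beta>0$; moves to an occupied site are forbidden. The rates $\alpha,\beta$ are fixed throughout. Following \cite{C}, we put $a=\frac1\alpha-1$, $b=\frac1\beta-1$ and
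\begin{equation}
M(\mu)=\begin{pmatrix}-\alpha&0\\ \alpha e^\mu&0\end{pmatrix}_{1}
+\sum_{i=1}^{L-1}w_{i,i+1}
+\begin{pmatrix}0&\beta\\0&-\beta\end{pmatrix}_{L},
\end{equation}
where $w|10\rangle=|01\rangle-|10\rangle$ and $w$ kills the other basis vectors. The entries of $e^{TM(\mu)}$ are the transition probabilities weighted by $e^{\mu Q_T}$, where $Q_T$ is the number of particles entering during $[0,T]$.

For real $\mu$, the Perron--Frobenius eigenvalue $\lambda_0(\mu)$ is simple and is a convex function of $\mu$. The rate function of $Q_T/T$ is $I_L(j)=\sup_\mu\,(j\mu-\lambda_0(\mu))$. The process conditioned to carry the current $\lambda_0'(\mu)$ for a long time has a generator conjugate to $M(\mu)-\lambda_0(\mu)$ \cite{Si}. Hence the next eigenvalues give its relaxation rates.

We set
\[
\mu_c=\log\max(a,1)+\log\max(b,1),\qquad
\lambda_c=\max(\tfrac12-\alpha,0)+\max(\tfrac12-\beta,0),
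\]
and, for $0<\theta<\pi$,
\begin{equation}
j(\theta)=\frac{\tan(\theta/2)}{2\theta},\qquad
v(\theta)=\frac1{\sin\theta}-\frac1\theta,\qquad
\bar m(\theta)=\frac1\pi\int_0^\theta\log\frac{\cos(s/2)}{\cos(\theta/2)}\,ds .
\end{equation}
The function $j$ increases from $1/4$ to $\infty$. The function $\bar m$ increases from $0$ to $\infty$, and $\bar m(\theta)\sim\theta^3/12\pi$ at $0$.

\begin{theorem}\label{th:spec}
Let $\mu=\mu_L$ satisfy $L^{-1/2}(\log L)^{3/2}\ll\mu-\mu_c=O(L)$, and define $\theta=\theta_L$ by $\mu-\mu_c=L\,\bar m(\theta)$. For $n\in\mathbb Z$ and an integer partition $\rho$ of size $|\rho|\ge0$, put
\[
h_{n,\rho}=\frac{2\pi^2n^2}{\theta^2}+|\rho| .
\]
Fix $H>0$ and list the eigenvalues of $M(\mu)$ with their algebraic multiplicities. For large $L$, the pairs with $h_{n,\rho}\le H$ label distinct members of this list, such that
\begin{equation}\label{eq:spec}
\lambda_{n,\rho}=\lambda_0(\mu)+2\pi\ii\,n\,\lambda_0'(\mu)-\frac{\pi v(\theta)}{L}\big(h_{n,\rho}+o(1)\big).
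\end{equation}
All the other members have real part at most $\lambda_0(\mu)-\frac{\pi v(\theta)}L(H-o(1))$. Moreover, $\lambda_0'(\mu)-\frac14\sim j(\theta)-\frac14$.
\end{theorem}

The $h_{n,\rho}$ are the weights of a compactified free boson on a strip with Neumann conditions. The partition describes the oscillators, $n$ is the charge of the zero mode and $v$ is the velocity. At a given current, none of these depends on $\alpha$ or $\beta$. Since $2\pi^2/\theta^2>2$, the spectral gap is asymptotic to $\pi v(\theta)/L$. Up to the logarithm, the range of $\mu$ starts at the KPZ window $\mu-\mu_c\asymp L^{-1/2}$.

\paragraph{Fixed fugacity.} For fixed $\mu>\mu_c$, we have $\theta\to0$ and $v\sim\theta/6$, and only $n=0$ survives. The levels are asymptotically equally spaced, their degeneracies are the partition numbers, and the gap is asymptotic to
\begin{equation}
\frac\pi6\,\big(12\pi(\mu-\mu_c)\big)^{1/3}\,L^{-4/3}.
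\end{equation}

\paragraph{Fixed current.} A fixed current $j=j(\theta)>1/4$ corresponds to $\mu\asymp L$, and the gap has order $1/L$. Put $A=\alpha-\frac12$, $\widetilde A=\beta-\frac12$ and
\begin{gather}
F(k)=\big(\tfrac14+k^2\big)^L\,\frac{(k^2+A^2)(k^2+\widetilde A^2)}{k^2},\\
\cI_L(j)=j\mu_c-\lambda_c+\frac1{2\pi}\int_0^{j\theta}\Big(1-\frac{j}{\frac14+k^2}\Big)\log F(k)\,dk .
\end{gather}
The function $\cI_L$ is affine in $L$: it is the sum of a bulk term and a boundary term.

\begin{theorem}\label{th:cas}
Uniformly for $j=j(\theta)$ in compact subsets of $(\frac14,\infty)$,
\[
I_L(j)=\cI_L(j)-\frac{\pi v(\theta)}{24\,L}+o(1/L).
\]
\end{theorem}

This is the finite size correction of \cite{BCN} for a strip, with central charge $1$. Finally, let $Z_L(T,N)$ be the probability that $Q_T=N$ and that the process is back in its initial configuration at time $T$, summed over the initial configuration. Such closed histories live on an annulus in space-time. We denote by $\eta(\ii s)=e^{-\pi s/12}\prod_{n\ge1}(1-e^{-2\pi sn})$ the Dedekind function.

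\begin{theorem}\label{th:ann}
Let $L\to\infty$ with $T/L$ in a compact subset of $(0,\infty)$ and $N/T=j=j(\theta)$ in a compact subset of $(\frac14,\infty)$. Then
\[
Z_L(T,N)=e^{-T\,\cI_L(j)}\ \frac{\theta}{2\pi}\ \frac{1+o(1)}{\eta\big(2\ii L/(v(\theta)T)\big)} .
\]
\end{theorem}

Once the bulk and boundary terms are removed, $L$ and $T$ enter only through the conformal modulus of the annulus.

\section{Transfer matrix and Bethe roots\label{sec:bethe}}

\subsection{Transfer matrix}

Let $P$ be the permutation and $R(x)=P\,(1+(1-x)w)$. The transfer matrix, with inhomogeneities $z_i$, is
\begin{equation}\label{eq:t}
t(x)=\tr_0\Big(\widetilde K_0(x)\,R_{0L}(x/z_L)\cdots R_{01}(x/z_1)\,K_0(x)\,R_{10}(xz_1)\cdots R_{L0}(xz_L)\Big),
\end{equation}
where
\[
K(x)=\frac1{1+ax}\begin{pmatrix}x(a+x)&0\\ e^\mu(1-x^2)&1+ax\end{pmatrix},\qquad
\widetilde K(x)=\frac1{1+bx}\begin{pmatrix}1&1\\0&bx\end{pmatrix}.
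\]
We use three known facts \cite{C,CRV}: $R$ satisfies the Yang--Baxter equation, $[t(x),t(y)]=0$, and $t'(1)=-2M(\mu)$ when all $z_i=1$.

Put $D(p)=(A^2-p^2)(\widetilde A^2-p^2)(\frac14-p^2)^L$. Let $\Gamma$ be the algebraic curve formed by the monic polynomials $Y(p)=\prod_{i=1}^{L+2}(p+p_i)$ such that
\begin{equation}\label{eq:be}
Y(p)Y(-p)=D(p)-\xi p^2\quad\text{for some }\xi=\xi(Y)\in\mathbb C,\qquad Y(0)=2^{-L}A\widetilde A .
\end{equation}
We call the $p_i$ Bethe roots, and we define
\[
g(Y)=\frac{Y(1/2)}{\alpha\beta},\qquad \lambda(Y)=\frac12\Big(\sum_ip_i-A-\widetilde A-\frac L2\Big).
\]

\begin{proposition}\label{pr:comp}
For any complex value of $e^\mu$, the equations $Y\in\Gamma$, $g(Y)=e^\mu$ have $2^L$ solutions counted with multiplicity, and the numbers $\lambda(Y)$ are the eigenvalues of $M(\mu)$ with their algebraic multiplicities. Each solution satisfies $|\xi(Y)|\le C^L(1+|e^\mu|)^2$, with $C=C(\alpha,\beta)$.

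If $p_i+p_{i'}\neq0$ for all $i\ne i'$, then $\xi$ is a local coordinate on $\Gamma$ at $Y$, and the multiplicity of $Y$ is the order of vanishing of $g-e^\mu$.
\end{proposition}

Equation \eqref{eq:be} is a form of the T-Q relation proposed in \cite{CN}, and the first assertion is proven for large $|e^\mu|$ in \cite[Theorem 1.7]{LYZ}. Since we also need the other assertions, we give a direct proof in section \ref{sec:prcomp}.

\subsection{Integral form of the Bethe equations}

As in \cite{DL,P,LYZ}, we take $\xi$ as the parameter. Write $\xi=e^u$ with $|\im u|<\pi$; for $\xi<0$ we use the boundary values on $\im u=\pm\pi$. The zeros of $D(p)-\xi p^2$ are $\pm\sigma_1,\dots,\pm\sigma_{L+2}$, with $\re\sigma_i\ge0$. An element of $\Gamma$ has $p_i=\pm\sigma_i$. We call \emph{flipped} the roots taken with the minus sign.

From now on, $\zeta$ stands for $\frac14+k^2$. We put $W(k)=\log(1+e^u/F(k))$ and
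\[
E(u)=\frac1{2\pi}\int_0^\infty W\,dk,\qquad m(u)=\frac1{2\pi}\int_0^\infty\frac{W}{\zeta}\,dk .
\]
As $D(\ii k)=k^2F(k)$, we have $W=\sum_i\log(k^2+\sigma_i^2)-\log D(\ii k)$. The elementary integrals
\[
\int_0^\infty\log\Big(1+\frac{\sigma^2}{k^2}\Big)dk=\pi\sigma,\qquad
\int_0^\infty\frac{\log(k^2+\sigma^2)}{\zeta}\,dk=2\pi\log\big(\sigma+\tfrac12\big)
\]
then give $g(Y)=e^{\mu(Y)}$ and
\begin{equation}\label{eq:int}
\lambda(Y)=\lambda_c+E(u)-\sum_{\rm flipped}\sigma_i,\qquad
\mu(Y)=\mu_c+m(u)-\sum_{\rm flipped}\phi_i,
\end{equation}
where $\phi_i=\log\frac{1+2\sigma_i}{1-2\sigma_i}$. Let $s_i=\re\phi_i\ge0$ and $\zeta_i=\frac14-\sigma_i^2$. From $|\frac12+\sigma|^2-|\frac12-\sigma|^2=2\re\sigma$, we get
\begin{equation}\label{eq:key}
\re\sigma_i=|\zeta_i|\sinh s_i\ \ge\ |\zeta_i|\,s_i .
\end{equation}
This relation compares the effects of a flip on the eigenvalue and on the fugacity.

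We call a positive sequence $\kappa=\kappa_L$ \emph{admissible} if it is bounded and $L\kappa^2/\log L\to\infty$. A quantity is \emph{negligible} if it is $O(L^{-n})$ for every $n$. The positive constants $c,C$ may depend on $\alpha,\beta$ and on a bound for $\kappa$. All limits are taken along arbitrary sequences, which gives the stated uniformity.

Let $U=\log F$. The factors of $F$ other than $\zeta^L$ contribute $O(1/|k|)$ to $U'$ for $|\arg k|\le\pi/8$. Hence, for admissible $\kappa$,
\begin{equation}\label{eq:U}
U'(k)=\frac{2Lk}{\zeta}\,(1+o(1))\qquad\text{for }|k|\ge\kappa/2,\ |\arg k|\le\pi/8 .
\end{equation}
So $U$ increases on $[\kappa/2,\infty)$ and is injective on a disc $|k-\kappa|\le c\kappa$. We denote its inverse there by $\mathsf k$. It is defined on a disc of radius of order $L\kappa^2$ around $U(\kappa)$. The next two lemmas are proven in sections \ref{sec:prroots} and \ref{sec:prsom}.

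\begin{lemma}\label{le:roots}
Let $\kappa$ be admissible, $\re u=U(\kappa)$ and $|\im u|\le\pi$.

(a) One root $\sigma_*$ is negligible. The other $L+1$ roots, called regular, satisfy $\frac14+\frac34\kappa^2\le|\zeta_i|\le C$.

(b) Every regular root with $s_i\le c\kappa$ is simple and has the form
\begin{equation}\label{eq:edge}
\sigma_l=-\ii\,\sgn(l)\,\mathsf k(u+2\pi\ii l),\qquad l\in\mathbb Z+\tfrac12,\qquad |l|-\tfrac12\le CL\kappa\,s_l .
\end{equation}
\end{lemma}

\begin{lemma}[Sommerfeld expansion]\label{le:som}
Let $\kappa$ be admissible and $u=U(\kappa)+\omega$, with $\omega$ bounded and $|\im\omega|\le\pi$. For $f=1/\zeta$ and for $f=k^2/\zeta$,
\[
\int_0^\infty fW\,dk=\int_0^\kappa f(k)\big(u-U(k)\big)dk+\frac{f(\kappa)}{U'(\kappa)}\Big(\frac{\pi^2}6+\frac{\omega^2}2+o(1)\Big).
\]
\end{lemma}

We shall apply it to the combination $1-j/\zeta=k^2/\zeta-(j-\frac14)/\zeta$.

\subsection{Solutions with finitely many flips\label{sec:low}}

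Let $\kappa$ be admissible and $\vartheta(k)=2\arctan2k$, so that $\vartheta'=1/\zeta$. We put
\[
u_0=U(\kappa),\quad\theta=\vartheta(\kappa),\quad j=j(\theta)=\frac\kappa\theta,\quad
\delta=\frac{\pi v(\theta)}L=\frac{\pi(\frac14+\kappa^2-j)}{L\kappa}.
\]
The ratio $k/\vartheta(k)$ is the harmonic mean of $\zeta$ over $[0,k]$, so
\begin{equation}\label{eq:harm}
\tfrac14<k/\vartheta(k)\le\tfrac14+\tfrac13k^2 .
\end{equation}
In particular $\delta\asymp\kappa/L$.

Let $\omega=u-u_0$ be bounded, with $|\im\omega|\le\pi$. Lemma \ref{le:roots} applies with $\mathsf k(\re u)\sim\kappa$ in place of $\kappa$. Since $\prod\sigma_i^2=D(0)$, each set $S$ of flipped regular roots gives exactly one element $Y_S(u)$ of $\Gamma$: the condition on $Y(0)$ determines the last Bethe root $\pm\sigma_*$.

Take for $S$ a fixed finite set of labels $l$ as in \eqref{eq:edge}. The corresponding Bethe roots are $p_l=-\ii\varepsilon_l\,\mathsf k(u+2\pi\ii l)$, where $\varepsilon_l=-\sgn l$ on $S$ and $\varepsilon_l=\sgn l$ elsewhere. Shifting the sequence $\varepsilon$ one step to the right increases the charge $q=\sum_S\sgn l$ by one. The classes modulo shifts are in the classical bijection with partitions $\rho$, for which $\sum_S|l|=q^2/2+|\rho|$. We claim that, with $\hat\omega=\omega+2\pi\ii q$,
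\begin{align}
\mu(Y_S)&=\mu_c+m(u_0)+\frac\theta{2\pi}\big(\hat\omega+o(1)\big),\label{eq:mu}\\
\lambda(Y_S)-j\mu(Y_S)&=-\cI_L(j)+\delta\Big(\frac1{24}+\frac{\hat\omega^2}{8\pi^2}-|\rho|+o(1)\Big).\label{eq:la}
\end{align}
Indeed, $\sigma_*$ contributes negligibly to \eqref{eq:int}. Lemma \ref{le:som} gives $m(u)-m(u_0)=\frac{\theta\omega}{2\pi}+O(\frac1{L\kappa})$, and the error is $o(\theta)$. As $\int_0^\kappa(1-j/\zeta)\,dk=0$, it also gives
\[
\lambda_c-j\mu_c+E(u)-jm(u)=-\cI_L(j)+\delta\Big(\frac1{24}+\frac{\omega^2}{8\pi^2}+o(1)\Big).
\]
For $k=\mathsf k(u+2\pi\ii l)$, we have $-\phi_l=\ii\sgn(l)\vartheta(k)=\ii\sgn(l)\theta+o(\theta)$ and, by \eqref{eq:U},
\[
-\sigma_l+j\phi_l=\ii\sgn(l)\big(k-j\vartheta(k)\big)=\delta\Big(\frac{\ii\omega}{2\pi}\sgn l-|l|+o(1)\Big).
\]
Summing over $l\in S$ proves \eqref{eq:mu} and \eqref{eq:la}.

On the line $\im u=\pi$, we have $Y_S(u)=Y_{S'}(u-2\pi\ii)$, where $S'$ corresponds to the shifted sequence. Both $\rho$ and $\hat\omega$ are unchanged. Hence, for each $\rho$, the pieces glue into one family $Y_\rho(\hat\omega)$, defined on any fixed disc for large $L$.

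This family is holomorphic. The $p_l$ with bounded $l$ are holomorphic. The other regular Bethe roots stay in the open right half-plane by Lemma \ref{le:roots}(b), so their symmetric functions are holomorphic. The last Bethe root is $Y(0)$ divided by the product of the others. Finally, the jump of $\mu(Y_\rho)$ across a gluing line belongs to $2\pi\ii\mathbb Z$ and is $o(1)$ by \eqref{eq:mu}, so it vanishes. By Cauchy's estimates, \eqref{eq:mu} and \eqref{eq:la} may therefore be differentiated in $\hat\omega$.

The last part of Proposition \ref{pr:comp} applies at $Y_\rho(\hat\omega)$. Indeed, $\sigma_*^2$ and the $p_l^2$ with bounded $l$ are simple zeros in the variable $p^2$, and the other Bethe roots have positive real part.

\subsection{Exclusion of the other solutions}

Let $\mu$ be as in Theorem \ref{th:spec}. The function $m$ increases from $0$ to $\infty$ on $\mathbb R$, and we define $u_0$ by $m(u_0)=\mu-\mu_c$. For any admissible $\kappa$, Lemma \ref{le:som} gives
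\[
m(U(\kappa))=L\bar m(\vartheta(\kappa))+O(\kappa)=L\bar m(\vartheta(\kappa))\,(1+o(1)).
\]
By monotonicity, $u_0=U(\kappa)$ for an admissible $\kappa\sim\frac12\tan(\theta/2)$. Replacing $\theta$ by $\vartheta(\kappa)$ changes $v$, $j-\frac14$ and $h_{n,\rho}$ by factors $1+o(1)$. As $H$ is arbitrary, we may make this replacement and use the notation of section \ref{sec:low}.

Let $Y$ be \emph{any} solution of $g(Y)=e^\mu$, and let $\Sigma$ be the sum of the $s_i$ over its flipped regular roots. We have $\xi\ne0$, since $\xi=0$ implies $|g(Y)|\le e^{\mu_c}$. By \eqref{eq:int},
\begin{equation}\label{eq:mod}
m(u_0)=\re m(u)-\sum_{\rm flipped}s_i\ \le\ m(\re u),
\end{equation}
so $\re u\ge u_0$. Proposition \ref{pr:comp} gives $\re u\le CL$. Thus $\re u=U(\kappa_1)$ with $\kappa\le\kappa_1\le C$, and $\kappa_1$ is admissible.

We now use a multiplier adapted to this solution, $j_1=\frac14+\frac12\kappa_1^2$. The function
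\[
y\longmapsto\int_0^{y}\Big(1-\frac{j_1}\zeta\Big)\big(U(y)-U(k)\big)dk
\]
has derivative $U'(y)(y-j_1\vartheta(y))$, which is negative on $[\kappa,\kappa_1]$ by \eqref{eq:harm}. Applying Lemma \ref{le:som} at $\kappa_1$ and at $\kappa$, we obtain
\[
\re\big(E(u)-j_1m(u)\big)\le E(u_0)-j_1m(u_0)+\frac{C\kappa_1^2}{L\kappa}.
\]
On the other hand, \eqref{eq:key} and Lemma \ref{le:roots}(a) give $\re\sigma_i-j_1s_i\ge\frac14\kappa_1^2s_i$ for every regular root. We insert both bounds in $\re(\lambda(Y)-j_1\mu(Y))$, computed from \eqref{eq:int}, and use $\re\mu(Y)=\mu$. The result is
\begin{equation}\label{eq:main}
\re\lambda(Y)\ \le\ \lambda_c+E(u_0)-\frac{\kappa_1^2}4\Big(\Sigma-\frac C{L\kappa}\Big).
\end{equation}

\paragraph{Proof of Theorem \ref{th:spec}.}
Suppose that $\re\lambda(Y)\ge\lambda_c+E(u_0)-H\delta$. Since $\delta\le C\kappa_1^2/(L\kappa)$, relation \eqref{eq:main} gives $\Sigma\le C_H/(L\kappa)$. By \eqref{eq:mod} and Lemma \ref{le:som},
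\[
\Sigma\ge\frac\theta{2\pi}(\re u-u_0)-\frac C{L\kappa}.
\]
Hence $\re u-u_0=O(1/(L\kappa^2))\to0$ and $\kappa_1\sim\kappa$. Lemma \ref{le:roots}(b) now shows that each flipped regular root is a $\sigma_l$ with bounded $l$. Therefore $Y=Y_\rho(\hat\omega)$, with $|\rho|$ and $|\hat\omega|$ bounded in terms of $H$.

On such a family, the equation $g=e^\mu$ reads $\mu(Y_\rho(\hat\omega))=\mu+2\pi\ii n$ with $n\in\mathbb Z$. By \eqref{eq:mu}, the holomorphic function $\frac{2\pi}\theta(\mu(Y_\rho)-\mu)$ tends to the identity on compact sets. For each $n$ with $n/\theta$ bounded, there is thus exactly one solution with $\hat\omega$ bounded, it is simple, and
\[
\hat\omega=4\pi^2\ii n/\theta+o(1).
\]
All solutions with bounded $\hat\omega$ arise in this way. Different pairs $(n,\rho)$ give different polynomials, because $Y$ determines $\rho$ and $\hat\omega$. By Proposition \ref{pr:comp}, each pair accounts for exactly one member of the list of eigenvalues. By \eqref{eq:la}, this member is
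\[
\lambda_{n,\rho}=\lambda_c+E(u_0)+2\pi\ii nj-\delta\big(h_{n,\rho}+o(1)\big).
\]
In particular $\lambda_{0,\emptyset}$ has the largest real part, so it equals $\lambda_0(\mu)$. Differentiating \eqref{eq:mu} and \eqref{eq:la} along $Y_\emptyset$ at $\hat\omega=o(1)$ gives $\lambda_0'(\mu)-j=o(\delta/\theta)=o(1/L)$. Since $n=O(\theta)$, we may replace $j$ by $\lambda_0'(\mu)$ above. This proves all the assertions. \qed

\paragraph{Proof of Theorem \ref{th:cas}.}
Take $\kappa=j\theta$. For real $\omega\in[-1,1]$, the number $\mu_\omega=\mu(Y_\emptyset(\omega))$ is real and increasing in $\omega$, and $\lambda(Y_\emptyset(\omega))$ is an eigenvalue of $M(\mu_\omega)$. By the previous proof, it equals $\lambda_0(\mu_\omega)$ at the point where $\mu_\omega=\mu_c+m(u_0)$. As $\lambda_0$ is always simple, equality holds on the whole interval by continuity. Then \eqref{eq:la} gives
\[
j\mu_\omega-\lambda_0(\mu_\omega)=\cI_L(j)-\delta\Big(\frac1{24}+\frac{\omega^2}{8\pi^2}+o(1)\Big).
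\]
This is larger at $\omega=0$ than at $\omega=\pm1$. The concave function $j\mu-\lambda_0(\mu)$ thus attains its maximum between $\mu_{-1}$ and $\mu_1$, and the maximum is $\cI_L(j)-\delta/24+o(\delta)$. \qed

\subsection{Closed histories}

We now prove Theorem \ref{th:ann}. We take $\kappa=j\theta$, which is bounded away from $0$, and put $\tau=T\delta$.

By definition, $Z_L(T,N)$ is the coefficient of $e^{\mu N}$ in $\tr e^{TM(\mu)}$. The fibres of $\xi$ and of $g$ on $\Gamma$ are finite, and for all but finitely many $\xi$ the $\sigma_i^2$ are distinct. By Proposition \ref{pr:comp}, a generic fibre of $g$ thus consists of $2^L$ simple points. It follows that $Z_L(T,N)$ is the sum of the residues of $e^{T\lambda}g^{-N-1}dg$ on the normalization of $\Gamma$.

We change the variable from $g$ to $\xi$, as is done for transition probabilities in \cite{LYZ}. Setting $p=1/2$ in \eqref{eq:be} shows that all the poles lie over $\xi=0$. The set $\{|\xi|\le e^{u_0}\}$ is compact in $\Gamma$, so the residue theorem gives
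\begin{equation}\label{eq:Z}
Z_L(T,N)=\frac1{2\pi\ii}\int_{u_0-\ii\pi}^{u_0+\ii\pi}\sum_S e^{T(\lambda(Y_S)-j\mu(Y_S))}\,d\mu(Y_S),
\end{equation}
where $S$ runs over all sets of regular roots.

By \eqref{eq:key}, \eqref{eq:harm} and Lemma \ref{le:roots}(a), regular roots satisfy $\re\sigma_i-js_i\ge\frac5{12}\kappa^2s_i$. Comparing $Y_S$ with $Y_\emptyset$, and bounding the derivatives of $\mu(Y_\emptyset)$ and of its last Bethe root by Cauchy's estimates, we get
\[
\big|e^{T(\lambda(Y_S)-j\mu(Y_S)+\cI_L(j))}\big|\le C\prod_Se^{-cLs_i},\qquad
|d\mu(Y_S)|\le C|du|+\sum_S|d\phi_i| .
\]
Lemma \ref{le:roots}(b) shows that $\prod_i(1+e^{-cLs_i})\le C$, the product being over the regular roots.

Along the contour, the regular $\zeta_i$ trace once a subset of the curve $|D|=e^{u_0}|\zeta-\frac14|$. This is a real algebraic curve of degree $2L+4$ in a fixed disc, so its length is $O(L)$ by Crofton's formula. Since $|d\phi_i/d\zeta_i|=1/|2\sigma_i\zeta_i|\le C$, we have $\sum_i\int|d\phi_i|=O(L)$. Hence the sets $S$ containing a root not covered by Lemma \ref{le:roots}(b) contribute $O(L^2e^{-cL})$ to $e^{T\cI_L(j)}Z_L(T,N)$.

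For the remaining sets, $|d\phi_l/du|\le C/L$ by \eqref{eq:U}. Their terms are bounded by $C\prod_Se^{-c(|l|-1/2)}$, which is summable over the finite subsets of $\mathbb Z+\frac12$. We may therefore use \eqref{eq:mu} and \eqref{eq:la} term by term in \eqref{eq:Z}. The sum over the charge $q$ extends the integral to the whole line $\hat\omega=\ii y$, and
\begin{align*}
e^{T\cI_L(j)}Z_L(T,N)&=\frac\theta{2\pi}\,e^{\tau/24}\sum_\rho e^{-\tau|\rho|}\int_{\mathbb R}e^{-\tau y^2/8\pi^2}\frac{dy}{2\pi}+o(1)\\
&=\frac\theta{2\pi}\,\frac{\sqrt{2\pi/\tau}}{\eta(\ii\tau/2\pi)}+o(1).
\end{align*}
The modular relation $\eta(\ii/s)=\sqrt s\,\eta(\ii s)$ and $\tau=\pi vT/L$ give Theorem \ref{th:ann}. \qed

\section{Completeness and estimates on the Bethe roots\label{sec:proofs}}

It remains to establish the three statements used in section \ref{sec:bethe}.

\subsection{Proof of Proposition \ref{pr:comp}\label{sec:prcomp}}

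We work with inhomogeneities $z_i>0$ and, as in \cite{CYSW}, we use functional relations at the points $z_i$.

\paragraph{Degree and special values.}
The matrix $(1+ax)(1+bx)t(x)$ is a polynomial of degree at most $L+2$. To see this, let $n_i$ and $n_{i-1}$ be the states of the auxiliary space before and after the action of $R_{i0}$. The factor $R_{0i}$ depends on $x$ only if it finds site $i$ empty. Checking the five non-zero entries of $R_{i0}$, we see that these two factors together have degree at most $1+n_{i-1}-n_i$. Column $n_0$ of $(1+ax)K$ has degree at most $2-n_0$, and row $n_L$ of $(1+bx)\widetilde K$ has degree at most $n_L$. These bounds add up to $L+2$.

At $x=0$, only $n_L=0$ contributes and no particle moves, so $t(0)=e^\mu$. From $R_{12}(x)R_{21}(1/x)=1$, $K(\pm1)=1$ and $\tr\widetilde K=1$, we get $t(\pm1)=1$. (At $x=-1$ we assume $a,b\ne1$; the polynomial identities below extend by continuity.)

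\paragraph{Functional relation.}
Let $X_0(x)$ be the product of the factors strictly between $R_{0L}$ and $R_{L0}$ in \eqref{eq:t}. It satisfies $X(x)X(1/x)=1$, because $K(x)K(1/x)=1$. Using $R(1)=P$, we find
\[
t(z_L)=X_L(z_L)\overline K_L(z_L),\qquad t(1/z_L)=\overline K_L(1/z_L)X_L(1/z_L),
\]
where
\[
\overline K_L(z)=\tr_0\big(\widetilde K_0(z)P_{0L}R_{L0}(z^2)\big)=\frac1{1+bz}\begin{pmatrix}1+bz&1-z^2\\0&z(b+z)\end{pmatrix}_L .
\]
Since $\overline K(z)\overline K(1/z)=1$, we obtain $t(z_L)t(1/z_L)=1$. By the Yang--Baxter equation, exchanging $z_i$ and $z_{i+1}$ conjugates $t(x)$ by a matrix independent of $x$. Hence $t(z_i)t(1/z_i)=1$ for every $i$ and generic $z$.

We define the commuting matrices
\[
\cY(p)=(p+A)(p+\widetilde A)(p+\tfrac12)^L\,t(x),\qquad x=\frac{2p-1}{2p+1}.
\]
The prefactor equals $\alpha\beta(p+\frac12)^{L+2}(1+ax)(1+bx)$. So $\cY$ is a monic polynomial of degree $L+2$, with $\cY(0)=2^{-L}A\widetilde A$ and $\cY(\frac12)=\alpha\beta e^\mu$. The change $p\to-p$ corresponds to $x\to1/x$. Thus $\cY(p)\cY(-p)-D(p)$ is even, has degree at most $2L+2$, and vanishes at $0$ and at $\pm1/c_i$, where $c_i=2\frac{1-z_i}{1+z_i}$. In a common triangular form, each of the $2^L$ diagonal entries $Y$ of $\cY$ therefore satisfies
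\begin{equation}\label{eq:inh}
Y(p)Y(-p)-D(p)=-\xi p^2\prod_{i=1}^L(1-c_i^2p^2)\qquad\text{for some }\xi .
\end{equation}
By continuity, this holds for all $z_i>0$.

\paragraph{Counting.}
Once $Y(0)$ and $Y(\frac12)$ are fixed and $\xi$ is eliminated, \eqref{eq:inh} is a system of $L$ quadratic equations in $L$ unknowns. A solution at infinity would be a polynomial $p(p-\frac12)V(p)$ with $V\ne0$, such that $(\frac14-p^2)V(p)V(-p)$ is a constant multiple of $\prod(1-c_i^2p^2)$. Evaluating at $p=\frac12$ and using $|c_i|<2$, we see that the constant is zero, which is impossible. By B\'ezout's theorem, there are exactly $2^L$ solutions counted with multiplicity, and they depend continuously on $z$ and $e^\mu$.

The matrix $t(x)$ is affine in $e^\mu$. The coefficient of $e^\mu$ is the sum of a part which adds one particle and of
\[
\frac{1-x^2}{(1+ax)(1+bx)}\ \langle1|R_{0L}\cdots R_{01}|1\rangle_0\ \langle0|R_{10}\cdots R_{L0}|0\rangle_0 .
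\]
Both factors preserve the number of particles and move particles only to the left. The coefficient is thus triangular, with diagonal entries proportional to
\[
\prod_{i\ \rm occupied}(1-xz_i)\prod_{i\ \rm empty}(1-x/z_i).
\]
These are generically distinct. So, for generic $z$ and $e^\mu$, the $2^L$ diagonal entries of $\cY$ are distinct and exhaust the solutions. By continuity, the two lists coincide, with multiplicities, for all $z$ and $e^\mu$.

For $z_i=1$, equation \eqref{eq:inh} becomes \eqref{eq:be}. The expansion $t(x)=1+2M(\mu)/p+O(p^{-2})$ shows that the corresponding diagonal entry of $M(\mu)$ is $\lambda(Y)$. By \eqref{eq:t}, the coefficients of $\cY$ have norm at most $C^L(1+|e^\mu|)$. The bound on $\xi=-4Y(\frac12)Y(-\frac12)$ follows.

\paragraph{Multiplicities.}
A tangent vector to the equations \eqref{eq:be} with $d\xi=0$ is a polynomial $V$ of degree at most $L+1$, such that $V(0)=0$ and $V(p)Y(-p)+Y(p)V(-p)=0$. If $p_i+p_{i'}\ne0$ for $i\ne i'$, the only possible common zero of $Y(p)$ and $Y(-p)$ is a simple zero at $0$. Then $Y$ divides $V$, so $V=0$. Hence the $L$ equations defining $\Gamma$ in $\mathbb C^{L+1}$ have maximal rank at $Y$, and $\xi$ is a local coordinate. The multiplicity of $Y$ is then the order of vanishing of $g-e^\mu$ on this smooth curve. \qed

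\subsection{Proof of Lemma \ref{le:roots}\label{sec:prroots}}

In the variable $\zeta=\frac14-p^2$, the roots solve $D+\xi(\zeta-\frac14)=0$, where $D$ is $\zeta^L$ times a fixed monic quadratic polynomial. We have $|\xi|=F(\kappa)\ge\kappa^2(\frac14+\kappa^2)^L$. On the disc $|\zeta|\le\frac14+\frac34\kappa^2$, this gives
\begin{equation}\label{eq:small}
|D/\xi|\le C\kappa^{-2}e^{-cL\kappa^2},
\end{equation}
which is negligible. On its boundary, $|\zeta-\frac14|\ge\frac34\kappa^2$. By Rouch\'e's theorem, the disc contains exactly one root, and $\sigma_*^2=D/\xi$ there is negligible. Since $|\xi|\le C^L$, all the roots are bounded. This proves (a).

Now take a regular root with $s=s_i\le c\kappa$, where $c$ is small, and write it as $\mp\ii k$ with $k_1=\re k\ge0$. Then $F(k)=-e^u$. By (a) and \eqref{eq:key}, $|k|^2\ge\frac34\kappa^2$ and $|\im k|\le Cs$. Hence $k_1\ge\frac34\kappa$, and \eqref{eq:U} holds on the segments from $k$ to $k_1$ and from $k_1$ to $\kappa$. As $\re U(k)=U(\kappa)$, we get
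\[
C^{-1}Lk_1|k_1-\kappa|\le|U(k_1)-U(\kappa)|\le|U(k_1)-U(k)|\le CLk_1s .
\]
Thus $|k-\kappa|\le Cs$. So $k$ lies in the disc where $U$ is injective, the root is simple, and $U(k)=u+2\pi\ii l$ for some $l\in\mathbb Z+\frac12$. Moreover,
\[
2\pi\big(|l|-\tfrac12\big)\le|U(k)-U(\kappa)|\le CL\kappa s .
\]
On this disc, $\im k$ has the sign of $\im U(k)$. For $|\im u|<\pi$, this is the sign of $l$, which gives \eqref{eq:edge}. The case $\im u=\pm\pi$ follows by continuity. \qed

\subsection{Proof of Lemma \ref{le:som}\label{sec:prsom}}

Put $\Delta(k)=W(k)-(u-U(k))\mathbf 1_{k<\kappa}$ and $y=U(k)-U(\kappa)$. With principal logarithms, $\Delta=\log(1+e^{\omega-y})$ for $k>\kappa$ and $\Delta=\log(1+e^{y-\omega})$ for $k<\kappa$. We must evaluate $\int f\Delta\,dk$.

For $k\le\kappa/2$, we write
\[
1+F(k)e^{-u}=\Big(1+\frac{\sigma_*^2}{k^2}\Big)G,\qquad G=\frac{D(\ii k)+\xi k^2}{\xi\,(k^2+\sigma_*^2)} .
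\]
The function $G$ is a polynomial in $\zeta$. The bound \eqref{eq:small} still holds, because $\omega$ is bounded. It shows that $G-1$ is negligible on the circle $|\zeta|=\frac14+\frac34\kappa^2$, hence inside it by the maximum principle. By scaling, $\int_0^\infty|\log(1+\sigma_*^2/k^2)|\,dk\le C|\sigma_*|$. So the range $k\le\kappa/2$ contributes negligibly.

For $k\ge\kappa/2$, we take $y$ as the variable of integration. By \eqref{eq:U},
\[
\frac{f(k)}{U'(k)}=\frac{f(\kappa)}{U'(\kappa)}\,\Big(\frac k\kappa\Big)^{\pm1}(1+o(1)).
\]
The factor $(k/\kappa)^{\pm1}$ tends to $1$ uniformly for bounded $y$. It is at most $2e^{|y|/2}$, because $kU'(k)\ge2$. The function $\Delta$ has at worst logarithmic singularities and is $O(e^{-|y|})$ at infinity, uniformly in $\omega$. The lower limit of integration tends to $-\infty$. Therefore
\[
\frac{U'(\kappa)}{f(\kappa)}\int_0^\infty f\Delta\,dk=\int_0^\infty\Big(\log(1+e^{\omega-y})+\log(1+e^{-\omega-y})\Big)dy+o(1).
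\]
The last integral equals $\pi^2/6$ at $\omega=0$, and its derivative with respect to $\omega$ is $\omega$. It is thus $\pi^2/6+\omega^2/2$. \qed

\end{document}
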